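\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathcal{N}}
\newcommand{\EL}{\mathcal{E}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\re}{Re}
\newcommand{\result}[2]{\par\medskip\noindent\textbf{(#1)} \emph{#2}\par\medskip}
\begin{document}

\title{Nonlocal Actions for Accelerated Systems\\ with Persistent Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nonlocal field equations of accelerated observers are known to follow from an action when the kernel is cut off and the field transformation is assumed to be invertible. The physical kernel, however, has a permanent memory. We give a variational principle for this kernel that uses ordinary compactly supported variations, with no cutoff, no invertibility postulate and no auxiliary fields. The known action acquires an advanced source, which we compute exactly and cancel by a surface term. For an arbitrary smooth congruence that is accelerated for a finite time, this term is found explicitly for the Maxwell and Dirac fields. It is also constructed, in a generic gauge and for fields of any strength, for Dirac fields interacting with abelian or nonabelian gauge fields. In general, the Maxwell surface term cannot be local and a restriction on the gauge cannot be avoided.
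\end{abstract}
\noindent\emph{PACS}: 03.30.+p; 11.10.Lm; 11.10.Ef\\
\emph{Keywords}: Nonlocality; Accelerated observers; Variational principles

\section{Introduction}
In the nonlocal theory of accelerated systems, the outcome of a field measurement depends on the history of the observer~\cite{M93,M08}. Let $\psi$ be a field in a global inertial frame and let $\Lambda(\tau)$ be the matrix that refers it to the tetrad of an observer at proper time $\tau$. The measured field is $\Lambda\Psi$, where
\begin{equation}\label{ansatz}
\Psi(\tau)=\psi(\tau)+\Lambda^{-1}(\tau)\int_{\tau_i}^{\tau}\kappa(\tau')\Lambda(\tau')\psi(\tau')\,d\tau'
\end{equation}
and the acceleration begins at $\tau_i$. For spinors and vector potentials, $\kappa=-(d\Lambda/d\tau)\Lambda^{-1}$ is the kinetic kernel~\cite{CM02,M07}. For the Faraday tensor, a combination of this kernel and its dual has been proposed~\cite{M08}. In each case $\kappa$ vanishes once the acceleration has ended, while the integral in Eq.~\eqref{ansatz} keeps its final value. The observer therefore carries a constant memory for all later times.

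For a congruence of observers, write $\psi=\N\Psi$. If $\psi$ obeys the Euler-Lagrange equation $\EL[\psi]=0$ of a local action $A$, then $\Psi$ obeys
\begin{equation}\label{field}
\EL[\N\Psi]=0.
\end{equation}
Chicone and Mashhoon~\cite{CM07} showed that Eq.~\eqref{field} follows from the action $A\circ\N$, and they emphasized the importance of this result for interacting fields. They postulated that $\N$ is invertible and required the kernel to vanish at the boundary of a bounded spacetime domain. The second requirement conflicts with permanent memory. A smooth cutoff changes the law~\eqref{ansatz} near the final time. A step function, as in the examples of~\cite{CM07}, does not remove the surface integral, because Stokes' theorem involves the limit from the interior.

Related difficulties have since been identified elsewhere. Glavan, Noris and Zlosnik~\cite{GNZ} showed in mechanical examples that an invertible transformation containing a time integral changes the Euler-Lagrange equations. They recovered the correct equations by making the boundary conditions nonlocal, so that variations no longer vanish at the endpoints (see also~\cite{CJS}). Heredia and Llosa~\cite{HL,H26} showed that a nonlocal total derivative can contribute to the field equations. There are also general methods that double the fields~\cite{Galley} or introduce an integrating operator~\cite{Tonti}; these give up the inertial action.

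Our purpose is to keep the physical kernel, the inertial Lagrangian and the ordinary variations of $\Psi$ all at once. We use only the freedom to add a surface term $S$ to the inertial action:
\begin{equation}\label{action}
\mathcal{A}=(A+S)\circ\N .
\end{equation}
After a toy model in section 2, we determine the stationary points of $\mathcal{A}$ in section 3. We then show that a suitable $S$ exists whenever a constant memory cannot turn one solution into another with a different momentum. This condition is verified for the Maxwell field, the Dirac field and interacting gauge theories in sections 4, 5 and 6, respectively. Section 7 contains two obstructions to further improvement. We set $c=\hbar=1$, use the signature $(+,-,-,-)$ and treat spinors as classical commuting fields.

\section{Toy model}
Consider observers at rest whose axes turn through an angle $\theta(t)$. Assume that $\omega=d\theta/dt$ is smooth and supported inside $(0,T)$. A helicity component of a vector is modeled by a complex field $\phi$ with $\Lambda=e^{i\theta}$ and
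\begin{equation}
\Lag=\tfrac12\,\partial_\mu\phi^*\,\partial^\mu\phi-V(\phi).
\end{equation}
Equation~\eqref{ansatz} and its inverse are
\begin{equation}\label{toyN}
\Phi=\phi-ie^{-i\theta(t)}\int_0^t\omega\, e^{i\theta}\phi\,ds,\qquad
\phi=\N\Phi=\Phi+i\int_0^t\omega\,\Phi\,ds.
\end{equation}
Let $\eta$ be a variation of $\Phi$ with compact support in $(0,T)\times\R^3$, and let $\xi=\N\eta$. Near $t=T$, the first relation in Eq.~\eqref{toyN} shows that $\xi$ equals the static field
\begin{equation}
c=i\int_0^T\omega\, e^{i[\theta-\theta(T)]}\xi\,dt.
\end{equation}
Thus, with $V'$ the gradient of $V$,
\begin{equation}\label{toyvar}
\delta(A\circ\N)=-\re\int[\Box\phi+V'(\phi)]^*\xi\,d^4x+\re\int_{t=T}(\partial_t\phi)^*c\,d^3x.
\end{equation}
The fields $\xi$ are dense among locally square-integrable fields, so the condition for stationarity is
\begin{equation}
\Box\phi+V'(\phi)=-i\omega(t)\,e^{i[\theta(T)-\theta(t)]}\,\partial_t\phi(T,\mathbf{x}).
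\end{equation}
The right side is an unwanted source that depends on the future.

Now add $S=-\re\int_{t=T}(\partial_t\phi)^*\phi\,d^3x$. Since $\partial_t\xi=0$ near $t=T$, its variation cancels the last integral in Eq.~\eqref{toyvar}, and we obtain $\Box\phi+V'(\phi)=0$. This is the familiar Legendre term, and it works because the momentum $\partial_t\phi$ is insensitive to memory. The momenta of the Maxwell and Dirac fields do not have this property. We will show that it suffices to recover them from memory-free data \emph{by means of the field equations}.

\section{Variational principle with persistent memory}
Let $\Omega=[0,T]\times\R^3$ and $0<t_i<t_f<T$. The observers are accelerated only during $(t_i,t_f)$ and are labeled by their positions $y$ at time $T$. Their worldlines are $\mathbf{x}=X(t,y)$, where $(t,y)\mapsto(t,X(t,y))$ is a smooth diffeomorphism of $\Omega$ and
\begin{equation}\label{late}
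X(t,y)=y+(t-T)\mathbf{v}(y)\quad(t\ge t_f),\qquad |\mathbf{v}|\le v_0<1.
\end{equation}
The congruence may have expansion, shear and vorticity. Let $J=\det(\partial X/\partial y)$, so that $J=1$ at $t=T$, and let $D$ denote the time derivative at fixed $y$. The symbol $\partial_\mu$ always refers to Cartesian coordinates.

Fields are smooth maps $\Omega\to\R^n$, and
\begin{equation}\label{volterra}
\Psi(t,y)=\psi(t,y)+\int_0^t k(t,s,y)\psi(s,y)\,ds.
\end{equation}
We assume only that the matrix $k$ is smooth and that
\begin{equation}\label{kernel}
k=0\ \text{ for } s\notin(t_i,t_f),\qquad k(t,s,y)=b(s,y)\ \text{ for } t\ge t_f.
\end{equation}
Equation~\eqref{ansatz} has this form with $b=\Lambda^{-1}(T)\kappa(s)\Lambda(s)\,d\tau/ds$. A kernel that is smoothly cut off before $T$ has this form with $b=0$, after $t_f$ is increased if necessary.

Let $M_y\subset\R^n$ be the span of the ranges of the matrices $b(s,y)$. We call the memory \emph{full} at $y$ if $M_y=\R^n$. This is a common situation. For a spinor, the generator of a pure rotation or a pure boost is invertible, so any such episode gives full memory. For vectors and antisymmetric tensors, boosts along three independent axes suffice. Indeed, a linear form that annihilates the ranges of the three boost generators is Lorentz invariant and hence zero.

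No invertibility postulate is needed, because Volterra's argument~\cite{Tricomi} applies with $y$ as a parameter. Write Eq.~\eqref{volterra} as $\Psi=(1+K)\psi$. If $\|k\|\le k_0$ for $y$ in a closed ball $C$, the kernel of $K^l$ is bounded by $k_0^lT^{l-1}/(l-1)!$. Therefore $\N=\sum_{l\ge0}(-K)^l$ is a bounded inverse of $1+K$ on the continuous and on the square-integrable fields over $[0,T]\times C$. On each worldline, $K$ raises the differentiability in $t$ by one, so $1+K$ is invertible on every $C^l[0,T]$. It depends smoothly on $y$ as an operator on that space, and so does its inverse. Thus $\N$ is a bijection of the smooth fields. It is causal and acts on each worldline separately.

A \emph{variation} is a smooth field $\eta$ with compact support in the interior of $\Omega$. The field $\xi=\N\eta$ vanishes near $t=0$ and for large $|y|$. By Eqs.~\eqref{volterra} and~\eqref{kernel}, near $t=T$ it equals
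\begin{equation}\label{memory}
c(y)=-\int_0^T b(s,y)\xi(s,y)\,ds.
\end{equation}

Let $A[\psi]=\int_\Omega\Lag(x,\psi,\partial\psi)\,d^4x$ with $\Lag$ smooth, and put
\begin{equation}
\EL[\psi]=\frac{\partial\Lag}{\partial\psi}-\partial_\mu\frac{\partial\Lag}{\partial(\partial_\mu\psi)},\qquad
\pi=\frac{\partial\Lag}{\partial(\partial_t\psi)}.
\end{equation}
A \emph{surface term} $S[\psi]$ is a functional that depends only on $\psi$ in an arbitrarily thin strip at $t=T$ and satisfies
\begin{equation}
\frac{d}{d\epsilon}S[\psi+\epsilon c]\Big|_{\epsilon=0}=\int S'[\psi]\cdot c\,d^3y
\end{equation}
for all smooth compactly supported $c(y)$, with $S'[\psi]$ locally square integrable. As usual on an unbounded domain, only the increments of $A$ and $S$ need to be finite.

\result{I}{The field $\Psi$ is a stationary point of the action~\eqref{action} if and only if $\psi=\N\Psi$ satisfies, almost everywhere,
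\begin{equation}\label{exactEL}
J\,\EL[\psi](t,y)=b(t,y)^{\top}\sigma(y),\qquad \sigma=\pi|_{t=T}+S'[\psi].
\end{equation}}

To prove this, integrate by parts in Cartesian coordinates, change to the labels $y$ and use Eq.~\eqref{memory}:
\begin{equation}
\delta\mathcal{A}=\int J\EL\cdot\xi\,dt\,d^3y+\int\sigma\cdot c\,d^3y
=\int(J\EL-b^{\top}\sigma)\cdot\xi\,dt\,d^3y.
\end{equation}
The variations supported in $[0,T]\times C$ are dense in $L^2([0,T]\times C)$. So are their images $\xi$, since $\N$ is a bounded automorphism of this space. Equation~\eqref{exactEL} follows.

For $b=0$ and $S=0$ we recover the conclusion of~\cite{CM07}. For $b\ne0$ and $S=0$, a solution of Eq.~\eqref{field} is stationary precisely when its final momentum is orthogonal to $M_y$ for every $y$.

Let $\X$ be a class of fields $\psi$ that is closed under addition of the fields $\N\eta$. We call $S$ \emph{exact} on $\X$ if, for $\N\Psi\in\X$, stationarity of $\mathcal{A}$ is equivalent to Eq.~\eqref{field} on all of $\Omega$. A \emph{late solution} is a field in $\X$ with $\EL[\psi]=0$ for $t\ge t_f$.

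\result{II}{If $\sigma=0$ for every late solution, then $S$ is exact. Conversely, if $S$ is exact, then $\sigma(y)\perp M_y$ almost everywhere for every solution in $\X$.}

The point is that $b(t,y)=0$ for $t\ge t_f$. By Eq.~\eqref{exactEL}, every stationary field is therefore a late solution, whatever $S$ may be. The hypothesis gives $\sigma=0$, and a second use of Eq.~\eqref{exactEL} gives $\EL=0$ at all times. A solution on $\Omega$ is also a late solution, so both sides of Eq.~\eqref{exactEL} vanish and it is stationary. The converse assertion follows by setting $\EL=0$ in Eq.~\eqref{exactEL}.

To construct $S$, define the \emph{reset field}
\begin{equation}
\tilde\psi(t,y)=\psi(t,y)-\psi(T,y)=\Psi(t,y)-\Psi(T,y),\qquad t\ge t_f.
\end{equation}
It contains no memory, and near $t=T$ it is unchanged by a variation.

\result{III}{Suppose that any two late solutions whose difference is constant along the worldlines near $t=T$ have the same momentum at $t=T$. Then there is an exact surface term of the form
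\begin{equation}\label{Pi}
S[\psi]=-\int\Pi[\tilde\psi](y)\cdot\psi(T,y)\,d^3y.
\end{equation}}

If $\tilde\psi$ agrees near $t=T$ with the reset field of a late solution, let $\Pi[\tilde\psi]$ be the final momentum of that solution. This is unambiguous by hypothesis. On other reset fields $\Pi$ may be chosen freely, for instance equal to zero. Adding $c(y)$ to $\psi$ does not change $\tilde\psi$, so $S'=-\Pi$ and no differentiability of $\Pi$ is required. Now (II) applies. When the memory is full, (II) also shows that the hypothesis of (III), restricted to solutions on $\Omega$, is necessary for a term of the form~\eqref{Pi} to be exact.

We note that no surface term is needed for a field that disperses. Suppose that the congruence and the field extend to $t=\infty$ and that $J\pi\to0$ as $t\to\infty$, locally uniformly in $y$. Multiply $\Lag$ by $h_L=h(t/L)$, where $h$ is smooth, has compact support and equals one near zero. The first variation is
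\begin{equation}
\int h_L\,J\EL\cdot\xi\,dt\,d^3y-\int(\partial_th_L)\,J\pi\cdot\xi\,dt\,d^3y,
\end{equation}
and the second integral tends to zero as $L\to\infty$. Hence the limit vanishes if $\EL=0$. Conversely, suppose that it vanishes for all $\eta$. Variations supported in $t>t_f$ have $\xi=\eta$ and give $\EL=0$ there, after which the density argument gives $\EL=0$ everywhere.

\section{Nonlocal Maxwell action}
As in~\cite{CM07}, we take $a_\mu$ and $f_{\mu\nu}$ to be independent fields, each with its own kernel. In rationalized units, with a prescribed smooth current $j^\mu=(\rho,\mathbf{j})$,
\begin{equation}
\Lag_M=\tfrac14f_{\mu\nu}f^{\mu\nu}-f^{\mu\nu}\partial_\mu a_\nu-j^\mu a_\mu,
\qquad \pi\cdot\delta\psi=-\mathbf{E}\cdot\delta\mathbf{a}.
\end{equation}
Let $\X$ consist of the fields with $f(T,\cdot)$ in the Sobolev space $H^1(\R^3)$. No condition is imposed on the potential.

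Let $\dot H^1$ be the space of $L^6$ functions with finite norm $\|\nabla u\|_{L^2}$. The Biot-Savart and Coulomb operators
\begin{equation}
\mathcal{B}=(-\Delta)^{-1}\nabla\times,\qquad \mathcal{C}=-(-\Delta)^{-1}\nabla
\end{equation}
map $L^2$ to $\dot H^1$ with norm at most one, by Plancherel's theorem. With $\mathbf{W}=\mathbf{E}+i\mathbf{B}$, define at $t=T$
\begin{equation}\label{Wstar}
\mathbf{W}_*=\sum_{l=0}^\infty\big[-i\mathcal{B}\,(\mathbf{v}\cdot\nabla)\big]^l\big[\mathcal{C}\rho+i\mathcal{B}(D\mathbf{W}+\mathbf{j})\big]
\end{equation}
whenever $\rho$ and $D\mathbf{W}+\mathbf{j}$ are square integrable, and set $\mathbf{W}_*=0$ otherwise. The operator $\mathcal{B}(\mathbf{v}\cdot\nabla)$ has norm at most $v_0$ on $\dot H^1$. Thus the series converges because the observers are slower than light.

\result{IV}{For every congruence and kernel of section 3, the surface term $S_M=\int_{t=T}(\re\mathbf{W}_*)\cdot\mathbf{a}\,d^3y$ is exact on $\X$.}

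Indeed, $\mathbf{W}_*$ depends on the field only through $D\mathbf{W}$, so $S_M$ has the form~\eqref{Pi}. For a late solution, Maxwell's equations at $t=T$ read
\begin{equation}
\nabla\cdot\mathbf{W}=\rho,\qquad \nabla\times\mathbf{W}=i\big[D\mathbf{W}+\mathbf{j}-(\mathbf{v}\cdot\nabla)\mathbf{W}\big].
\end{equation}
In particular, $\rho$ and $D\mathbf{W}+\mathbf{j}$ are square integrable. Substitution in the Helmholtz decomposition $\mathbf{W}=\mathcal{C}(\nabla\cdot\mathbf{W})+\mathcal{B}(\nabla\times\mathbf{W})$ gives
\begin{equation}\label{Weq}
\big[1+i\mathcal{B}(\mathbf{v}\cdot\nabla)\big]\mathbf{W}=\mathcal{C}\rho+i\mathcal{B}(D\mathbf{W}+\mathbf{j}).
\end{equation}
The unique solution in $\dot H^1$ is $\mathbf{W}_*$. Hence $\re\mathbf{W}_*=\mathbf{E}$, so that $\sigma=0$ and (II) applies.

\section{Nonlocal Dirac action}
For spinors we use the real inner product $u\cdot w=\re u^\dagger w$. With $m>0$,
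\begin{equation}
\Lag_D=\re\,\overline\psi(i\gamma^\mu\partial_\mu-m)\psi,\qquad \pi=-i\psi.
\end{equation}
Here the need for a surface term is especially clear. If the memory is full everywhere and $S=0$, then by (I) a stationary solution has $\psi(T,\cdot)=0$. By uniqueness for the Cauchy problem, \emph{no nonzero solution of the nonlocal Dirac equation is then a stationary point of $A\circ\N$}.

Let $\X$ consist of the fields with $\psi(T,\cdot)\in H^1$. The Hamiltonian $H=\gamma^0(-i\gamma^j\partial_j+m)$ is an isomorphism from $H^1$ to $L^2$, and $\|Hu\|^2=\|\nabla u\|^2+m^2\|u\|^2$. Hence $\|(\mathbf{v}\cdot\nabla)H^{-1}\|\le v_0$, and $H_v=H+i\mathbf{v}\cdot\nabla$ has the inverse
\begin{equation}
H_v^{-1}=H^{-1}\sum_{l=0}^\infty\big[-i(\mathbf{v}\cdot\nabla)H^{-1}\big]^l.
\end{equation}

\result{V}{For every congruence and kernel of section 3, the surface term
\begin{equation}\label{SD}
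S_D=-\re\int_{t=T}(H_v^{-1}D\psi)^\dagger\psi\,d^3y
\end{equation}
is exact on $\X$, where $S_D=0$ if $D\psi(T,\cdot)\notin L^2$. If $\mathbf{v}=0$, the local term
\begin{equation}\label{Sloc}
S_0=-\frac1m\re\int_{t=T}\Big(\overline\psi\,\partial_t\psi+\tfrac12\psi^\dagger\gamma^j\partial_j\psi\Big)d^3y
\end{equation}
is exact on the class of all smooth spinors.}

For a late solution we have $iD\psi=H_v\psi$ at $t=T$. Thus $D\psi\in L^2$ and $H_v^{-1}D\psi=-i\psi=\pi$. This gives $\sigma=0$ for the term~\eqref{SD}.

For the second assertion, $c(y)$ is static near $t=T$. The matrices $\gamma^j$ are anti-Hermitian, so $\gamma^j\partial_j$ is formally self-adjoint. It follows that $S_0'=-m^{-1}\gamma^\mu\partial_\mu\psi$ and
\begin{equation}
\sigma=\frac{i}{m}(i\gamma^\mu\partial_\mu-m)\psi\Big|_{t=T},
\end{equation}
which vanishes for a late solution. The replacement of $m\psi$ by $i\gamma^\mu\partial_\mu\psi$ is the device used in Gordon's decomposition of the current~\cite{Gordon}. Thus, for observers who are finally at rest, it suffices to add a local total derivative to $\Lag_D$ before composing it with $\N$.

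\section{Interacting fields}
Let $G$ be a compact connected matrix group. Its Lie algebra $\mathfrak{g}=\mathfrak{z}\oplus\mathfrak{s}$ is the sum of its center and its semisimple part, and it carries an invariant inner product $\langle\,,\rangle$. Let $\chi$ be a multiplet of Dirac fields in a unitary representation $\varrho$ with no nonzero invariant vector. Neutral spinors decouple and are covered by section 5. We take
\begin{align}
\Lag={}&\tfrac14\langle f_{\mu\nu},f^{\mu\nu}\rangle-\langle f^{\mu\nu},\partial_\mu a_\nu+\tfrac12[a_\mu,a_\nu]\rangle\nonumber\\
&+\re\,\overline\chi\big[i\gamma^\mu(\partial_\mu+\varrho(a_\mu))-m\big]\chi.
\end{align}
For $G=U(1)$ this is the Maxwell-Dirac system. The field equations are
\begin{gather}
f_{\mu\nu}=\partial_\mu a_\nu-\partial_\nu a_\mu+[a_\mu,a_\nu],\\
\partial_\mu f^{\mu\nu}+[a_\mu,f^{\mu\nu}]=j^\nu,\label{YM}\\
i\gamma^\mu(\partial_\mu+\varrho(a_\mu))\chi=m\chi,\label{YD}
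\end{gather}
where $j^\nu$ is quadratic in $\chi$. For $\psi=(a,f,\chi)\in\R^n$ we can therefore write
\begin{equation}\label{quad}
\EL[\psi]=P^\mu\partial_\mu\psi+P\psi+Q(\psi,\psi),
\end{equation}
with constant matrices $P^\mu$ and $P$ and a constant symmetric bilinear map $Q$. The momentum involves only $f$ and $\chi$.

For $l\ge4$, define
\begin{equation}
u_l(y)=D^l(J\psi)\big|_{t=T}=D^l(J\Psi)\big|_{t=T}=D^l(J\tilde\psi)\big|_{t=T}.
\end{equation}
The three expressions agree because, by Eq.~\eqref{late}, $J$ is a polynomial in $t$ of degree at most three for $t\ge t_f$. Let $V_y$ be the span of $u_4(y),\dots,u_{n+3}(y)$, and let
\begin{equation}
Z_y=\{(w,0,0)\in\R^n:\ w_0+v^j(y)w_j=0\}
\end{equation}
be the space of potentials orthogonal to the observer's final velocity. We call $\psi$ \emph{regular} if $V_y\supset Z_y$ for a dense set of labels $y$. This is a condition on the boundary data that are held fixed in the variation. Let $\X$ consist of the regular fields for which the $\mathfrak{z}$-component of $f(T,\cdot)$ is in $H^1$.

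\result{VI}{For every congruence and kernel of section 3, there is an exact surface term on $\X$. Moreover, for every smooth field $\psi$, the gauge transformations that make it regular contain a countable intersection of dense open subsets of $C^\infty(\Omega,G)$. In particular, they are dense.}

Here the topology is that of uniform convergence of all derivatives on compact sets. The condition on the $\mathfrak{z}$-component of $f$ is gauge invariant. Thus every solution that satisfies it, however strong, is a stationary point in a generic gauge, and every stationary point in $\X$ is a solution.

We first verify the hypothesis of (III). Let $\psi$ and a second late solution differ near $t=T$ by $c(y)=(c_a,c_f,c_\chi)$. By Eq.~\eqref{quad},
\begin{equation}\label{diff}
2Q(c,J\psi)=-JP^\mu\partial_\mu c-JPc-JQ(c,c).
\end{equation}
The matrix $J(\partial X/\partial y)^{-1}$ is the adjugate of a $3\times3$ matrix that is affine in $t$. Hence $J\partial_jc$ and $J\partial_tc=-v^jJ\partial_jc$ have degree at most two in $t$ at fixed $y$. The right side of Eq.~\eqref{diff} thus has degree at most three. Applying $D^l$ with $l\ge4$, we obtain $Q(c,u_l)=0$. For a dense set of $y$, it follows that $Q(c,z)=0$ for all $z\in Z_y$.

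Take $z=(w,0,0)$ with $w_\mu=\ell_\mu Y$, where $Y\in\mathfrak{g}$ and $\ell$ is a nonzero covector with $\ell_0+v^j\ell_j=0$. The components of $Q(c,z)=0$ that come from Eqs.~\eqref{YD} and~\eqref{YM} are
\begin{equation}
\gamma^\mu\ell_\mu\,\varrho(Y)c_\chi=0,\qquad [Y,\ell_\mu c_f^{\mu\nu}]=0.
\end{equation}
Since $\ell$ is spacelike, $\gamma^\mu\ell_\mu$ is invertible. As $Y$ is arbitrary, $c_\chi=0$. The $\mathfrak{s}$-component of $c_f^{\mu\nu}$ is an antisymmetric tensor annihilated by three independent covectors, so it vanishes too. By continuity, both statements hold for all $y$. The two solutions therefore have the same current near $t=T$. Since commutators lie in $\mathfrak{s}$, the $\mathfrak{z}$-component of $c_f$ satisfies the source-free Maxwell equations there. It belongs to $H^1$ and is annihilated by $D$, so it vanishes by Eq.~\eqref{Weq}. The momenta agree, and (III) applies.

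This argument also computes $\Pi$. Substituting $\psi=\tilde\psi+\psi(T,y)$ in Eq.~\eqref{quad}, we find for a late solution the linear algebraic system
\begin{equation}\label{algebra}
2Q\big(\psi(T,y),u_l\big)=-D^l\big(J\EL[\tilde\psi]\big)\big|_{t=T},\qquad 4\le l\le n+3.
\end{equation}
It determines $\chi$ and the $\mathfrak{s}$-component of $f$ on a dense subset of the final hypersurface, hence everywhere on it. Equation~\eqref{Wstar} then gives the $\mathfrak{z}$-component. No evolution equation has to be solved.

It remains to prove that regular gauges are generic. A gauge transformation $g$ acts by $a_\mu\mapsto ga_\mu g^{-1}-(\partial_\mu g)g^{-1}$, $f\mapsto gfg^{-1}$ and $\chi\mapsto\varrho(g)\chi$. Fix $y$. Given vectors $z_l=(w_l,0,0)\in Z_y$, put
\begin{gather}
p_\mu(t)=\frac{1}{J(t,y)}\sum_{l=4}^{n+3}w_{l\mu}\frac{(t-T)^l}{l!},\\
\lambda(t,\mathbf{x})=-\big[x^j-y^j-(t-T)v^j(y)\big]p_j(t).
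\end{gather}
On the worldline $y$, for $t\ge t_f$, we have $\lambda=0$ and $\partial_\mu\lambda=-p_\mu$. There $g=e^\lambda$ leaves $f$ and $\chi$ unchanged and adds $p_\mu$ to $a_\mu$. It therefore replaces $u_l(y)$ by $u_l(y)+z_l$, and $g\to1$ as the $z_l$ tend to zero.

Arbitrarily small $z_l$ can achieve $V_y\supset Z_y$. To see this, select from the $n$ vectors $u_l$ a basis of their span modulo $Z_y$. At least $\dim Z_y$ vectors remain, and each differs from a combination of the selected ones by an element of $Z_y$. Small changes of the remaining vectors make these elements span $Z_y$. Since this can be done starting in any gauge, the set $\mathcal{G}_y$ of gauge transformations for which $V_y\supset Z_y$ is dense.

The integer $r=\dim(V_y+Z_y)$ is a bounded lower semicontinuous function of $g$. It is therefore locally constant on a dense open set. On that set, the condition $V_y\supset Z_y$ is equivalent to $\dim V_y\ge r$ and is open. Hence $\mathcal{G}_y$ contains a dense open set. Now intersect over all $y$ with rational coordinates. The space $C^\infty(\Omega,G)$ is completely metrizable, so the intersection is dense by Baire's theorem. This completes the proof of (VI).

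\section{Obstructions}
The simplicity of Eq.~\eqref{Sloc} raises the question of whether $S_M$ can also be made \emph{local}, that is, the integral of a smooth function of $y$ and finitely many derivatives of the fields at $t=T$.

\result{VII}{Let $j^\mu=0$. If $\mathbf{v}=0$ and the memory is full on an open ball $U$, then no local surface term is exact for the Maxwell field of section 4.}

Suppose that $S$ is local and exact. By (II), $S'[\psi]=-\pi[\psi]$ on $U$ for every solution in $\X$. Replace $\psi$ by $\epsilon\psi$ and differentiate at $\epsilon=0$ to get
\begin{equation}\label{Lloc}
R\psi=-\pi[\psi]\quad\text{on }\{T\}\times U,
\end{equation}
where $R$ is a linear differential operator. On static fields over $U$, $R$ is the Hessian of $S$ and is therefore formally self-adjoint.

Center $U$ at the origin. Let $\psi_1$ be the pure gauge field $a_\mu=\partial_\mu\lambda$, $f=0$, where $\lambda(\mathbf{x})$ has compact support in $U$ and equals one near the origin. Then $R\psi_1=0$. Let $\psi_2$ be the Coulomb field with $a_0=1/(4\pi|\mathbf{x}|)$ and $\mathbf{a}=0$.

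Near any point $(T,y)$ with $y\ne0$, the field $\psi_2$ agrees with a source-free solution in $\X$. To construct one, write $\mathbf{E}$ as a curl on a small ball, cut off the vector potential of this curl, and evolve the resulting data with $\mathbf{B}=0$. The field strengths agree near $(T,y)$ by finite propagation speed, and a gauge transformation matches the potentials. Thus Eq.~\eqref{Lloc} holds for $\psi_2$ on $U\setminus\{0\}$. This set contains the support of $\psi_1$, so
\begin{equation}
0=\int R\psi_1\cdot\psi_2\,d^3y=\int\psi_1\cdot R\psi_2\,d^3y=-\int\mathbf{E}\cdot\nabla\lambda\,d^3y=1.
\end{equation}
This contradiction proves (VII).

\result{VIII}{For the Maxwell-Dirac system with charge $e\neq0$ and mass $m>0$, suppose that $\mathbf{v}=0$ and that every $M_y$ contains all spinors. If regularity is dropped from the definition of $\X$, no surface term of the form~\eqref{Pi} is exact. Neither is any surface term that is finite and Fr\'echet differentiable, in the $H^1$ norm, as a function of a static spinor at fixed $a$ and $f$.}

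We use the solitary waves first constructed by Esteban, Georgiev and S\'er\'e~\cite{EGS}, in the form given by Comech and Stuart~\cite[Theorem 1.1]{CS}. For $\omega_0>-m$ sufficiently close to $-m$, there is a solution $\chi=e^{-i\omega_0t}\varphi(\mathbf{x})$ with $0\ne\varphi\in H^2$ and with static potentials $a^\mu\in\dot H^1\cap L^\infty$ satisfying $-\Delta a^\mu=e\overline\varphi\gamma^\mu\varphi$. By elliptic regularity it is smooth and $f\in H^1$. Replacing $a_0$ by $a_0-\omega_0/e$ gives a circle of static solutions $\psi_\vartheta=(a,f,e^{i\vartheta}\varphi)$.

If $S$ is exact, (II) shows that the spinor part of $S'[\psi_\vartheta]$ is $ie^{i\vartheta}\varphi$. This is impossible for a term of the form~\eqref{Pi}, since all these solutions have the same reset field. For a differentiable $S$, the density of compactly supported spinors in $H^1$ gives
\begin{equation}
\frac{d}{d\vartheta}S[\psi_\vartheta]=\int\varphi^\dagger\varphi\,d^3y>0,
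\end{equation}
which contradicts periodicity in $\vartheta$.

\section{Discussion}
Permanent memory carries a variation of the measured field to the final hypersurface, where it produces the advanced source in Eq.~\eqref{exactEL}. Because this source acts only during the acceleration, the correct field equations hold near the final time and can be used to cancel it. The composition rule of~\cite{CM07} thereby extends to the physical kernel on a spatially unbounded domain, including the interacting fields for which it was intended. Without acceleration, the surface terms do not vary and the ordinary action principle is recovered.

For the free Maxwell and Dirac fields, the construction works because no nonzero field strength or spinor in $H^1$ that solves the field equations can remain constant along the final worldlines. This is akin to the postulate used to determine the kernel, according to which no observer can keep pace with a radiation field~\cite{M93}.

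We have assumed smooth kernels and a finite period of acceleration. In the interacting case, the surface term is not claimed to be gauge invariant or continuous in the fixed boundary data. Neither property is needed for the classical variational principle, but both would have to be examined before this action is used for quantization.

\begin{thebibliography}{99}
\bibitem{M93} B. Mashhoon, Phys. Rev. A \textbf{47} (1993) 4498.
\bibitem{M08} B. Mashhoon, \emph{Nonlocal special relativity}, arXiv:0805.2926.
\bibitem{CM02} C. Chicone and B. Mashhoon, Phys. Lett. A \textbf{298} (2002) 229.
\bibitem{M07} B. Mashhoon, \emph{Nonlocal Dirac equation for accelerated observers}, arXiv:hep-th/0611319.
\bibitem{CM07} C. Chicone and B. Mashhoon, \emph{Nonlocal Lagrangians for accelerated systems}, arXiv:0708.2744.
\bibitem{GNZ} D. Glavan, R. Noris and T. Zlosnik, \emph{Critical reassessment of the restricted Weyl symmetry}, arXiv:2408.02763.
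\bibitem{CJS} J. C. Criado, J. Jaeckel and M. Spannowsky, \emph{Field redefinitions in classical field theory with some quantum perspectives}, arXiv:2408.03369.
\bibitem{HL} C. Heredia and J. Llosa, \emph{Nonlocal Lagrangian fields and the second Noether theorem. Non-commutative $U(1)$ gauge theory}, arXiv:2310.03070.
\bibitem{H26} C. Heredia, \emph{When nonlocal total derivatives are not variationally trivial}, arXiv:2611.14612.
\bibitem{Galley} C. R. Galley, Phys. Rev. Lett. \textbf{110} (2013) 174301.
\bibitem{Tonti} E. Tonti, Int. J. Eng. Sci. \textbf{22} (1984) 1343.
\bibitem{Tricomi} F. G. Tricomi, \emph{Integral Equations} (Interscience, New York, 1957).
\bibitem{Gordon} W. Gordon, Z. Phys. \textbf{50} (1928) 630.
\bibitem{EGS} M. J. Esteban, V. Georgiev and E. S\'er\'e, Calc. Var. Partial Differential Equations \textbf{4} (1996) 265.
\bibitem{CS} A. Comech and D. Stuart, \emph{Small amplitude solitary waves in the Dirac-Maxwell system}, arXiv:1210.7261.
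\end{thebibliography}

\end{document}
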